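# Transience of random walks in random environment on groups: a sharp isoperimetric criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random walks in a stationary random environment on a finitely generated group. The environment need not be reversible, independent or close to a deterministic one. We prove that on every group of exponential growth the walk is almost surely transient, provided that the logarithms of its nearest-neighbour transition probabilities are integrable. In particular, the transience conjecture for uniformly elliptic i.i.d. environments holds on all these groups, at any strength of disorder. More precisely, for each $p\ge1$ we characterise the groups on which a logarithmic moment of order $p$ forces transience. For $p=1$ they are the groups whose Følner function is at least exponential.

## Introduction

We study the recurrence of a Markov chain on a finitely generated group whose transition probabilities are drawn at random, according to a translation invariant law. On $\mathbb Z$, disorder creates traps which dominate the long-time behaviour of the chain. In a larger space the chain should be able to go around them. Making this precise is a problem that goes back to Kalikow [15]. It is conjectured that a walk in a uniformly elliptic i.i.d. environment on $\mathbb Z^d$ is transient for $d\ge3$ (see [8] for a survey). The same question arises on every Cayley graph on which simple random walk is transient.

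Positive answers are known when the environment has additional structure. On $\mathbb Z^d$ they cover balanced environments [13] and small perturbations of simple random walk with enough symmetry [5, 3]. The recent proof that directional transience implies ballisticity [21] takes transience as its hypothesis. On general graphs, Pemantle and Peres [22] studied i.i.d. conductances. The closest result to ours is due to Sabot [23], who proved transience on every transient Cayley graph for Dirichlet environments, using an exact time-reversal property of these laws.

For general laws, Cayley trees are treated in [1]. Non-amenable groups are accessible through Kaimanovich's theorem [14] that the Liouville property implies amenability. To our knowledge, the question was open for general uniformly elliptic i.i.d. laws on amenable groups, even on the lamplighter group.

We answer it for all groups of exponential growth, and for some groups of intermediate growth. On these groups stationarity is enough, and independence plays no role. We also determine exactly when stationarity and a logarithmic moment suffice: the group must satisfy a logarithmic Faber–Krahn inequality. When this inequality fails, we construct a recurrent stationary environment, in the spirit of Durrett's trapping environments on $\mathbb Z^d$ [9]. The lattices fall in this second class, so the original conjecture on $\mathbb Z^d$ is not settled here.

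The proof starts from a classical symmetrisation [11, 26]. A recurrent walk has an invariant measure, and weighting by it gives a recurrent electrical network. Only the ratios of the conductances of this network are stationary; a cocycle of this kind also appears in [4]. We decompose its Green function by eliminating the vertices in a random order, a device used for Laplacian solvers in [17]. Each scale of the decomposition gives a slowly varying map into a Hilbert space, similar to the spectral embedding of [18], and we use this map to cut the traps of that scale into finite cells. The Faber–Krahn inequality bounds the depth of the traps by the gradient of the log-conductances. The main point is that all scales share this gradient, so that only finitely many of them can trap a given vertex.

Section 1 introduces the model and the assumptions, and Section 2 states the results. Section 3 constructs the auxiliary network and decomposes its Green function. The proofs are in Section 4, and two standard analytic arguments are recalled in the Appendix.

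Throughout, $\Gamma$ is an infinite group with identity $o$, generated by a finite symmetric set $S\not\ni o$. We write $x\sim y$ if $x^{-1}y\in S$, and $xy$ for the corresponding edge. The word length is $|x|$, the ball of radius $r$ around $o$ is $B_r$, and $\partial A$ is the set of edges with exactly one endpoint in $A$. For an edge $e=xy$ we put $|\nabla f(e)|=|f(x)-f(y)|$. The letter $C$ denotes finite constants depending only on $\Gamma$, $S$ and $p$.

## 1. Definition of the walk

### 1.1. The environment

An *environment* is a stochastic matrix $\omega=(\omega(x,y))_{x,y\in\Gamma}$. Jumps of any length are allowed. The *walk in $\omega$* is the Markov chain with this transition matrix.

A random environment is *stationary* if $(\omega(\gamma x,\gamma y))_{x,y}$ has the law of $\omega$ for every $\gamma\in\Gamma$. It is *i.i.d.* if the vectors $(\omega(x,xu))_{u\in\Gamma}$, $x\in\Gamma$, are i.i.d. It is *elliptic* if $\omega(x,y)>0$ whenever $x\sim y$, and *uniformly elliptic* if these entries are bounded below by a positive constant. Fix $1\le p<\infty$.

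**Assumption LOG($p$)** (Logarithmic moment). *The environment is stationary, and $\mathbb E|\log\omega(o,s)|^p<\infty$ for all $s\in S$.*

This assumption implies ellipticity, hence irreducibility. A stationary uniformly elliptic environment satisfies it for every $p$.

### 1.2. The geometry of the group

**Assumption FK($p$)** (Logarithmic Faber–Krahn inequality). *There is $C<\infty$ such that every finitely supported $f:\Gamma\to\mathbb R$ satisfies*
$$\sum_x|f(x)|^p\le C\,\log^p(1+|\operatorname{supp}f|)\sum_e|\nabla f(e)|^p .$$

Recall that the Følner function of $\Gamma$ is $n\mapsto\inf\{|A|:\ A\neq\emptyset,\ |\partial A|\le|A|/n\}$. Let $p_n$ be the $n$-step return probability of simple random walk. The following facts are standard, and we recall their proofs in Appendix A.

**Proposition 1.1.**

1. *FK(1) holds if and only if the Følner function is at least $e^{an}$ for some $a>0$ and all large $n$.*
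2. *Every group of exponential growth satisfies FK(1).*
3. *FK(2) holds if and only if $p_{2n}\le C\exp(-an^{1/3})$ for some $a>0$ and all $n$.*

## 2. Transience or recurrence of the walk

### 2.1. Transience

**Theorem 2.1.** *Let $1\le p<\infty$. Under Assumptions FK($p$) and LOG($p$), the walk is transient in almost every environment.*

Together with Proposition 1.1, this gives the announced case of the transience conjecture.

**Corollary 2.2.** *If $\Gamma$ has exponential growth, then the walk is almost surely transient in every environment satisfying LOG(1). This applies in particular to every uniformly elliptic i.i.d. environment.*

Exponential growth is not necessary. Erschler [10] constructed groups of intermediate growth with arbitrarily large Følner function, and the same conclusion holds on those which satisfy FK(1).

**Running example.** Let $\Gamma=(\mathbb Z/2\mathbb Z)\wr\mathbb Z$, generated by moving the cursor and switching the current lamp. This group is amenable and has exponential growth, so Corollary 2.2 applies.

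Let $A_n$ be the set of elements whose cursor and lit lamps lie in $[1,n]$. Then $|A_n|=n2^n$ and $|\partial A_n|=2^{n+1}$, so FK(1) is sharp up to a constant. Give each edge meeting $A_n$ the conductance $e^{Lj}$, where $j$ is the least distance of the cursor to $\{0,n+1\}$ on that edge. For $L>3\log2$, every edge in the middle third has conductance exponentially larger than the total conductance of $\partial A_n$.

Uniform ellipticity thus allows traps of any given scale, which capture a fixed fraction of their vertices. Theorem 2.1 says that a stationary environment cannot surround a vertex with such traps at infinitely many scales.

### 2.2. Recurrence

The next result shows that the geometric assumption is necessary, and that some integrability is needed.

**Theorem 2.3.** *In each of the following cases there is a stationary, ergodic, elliptic nearest-neighbour environment in which the walk is almost surely recurrent.*

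1. *FK($p$) fails. The environment can then be chosen to satisfy LOG($p$).*
2. *$\Gamma$ is virtually nilpotent. The environment can then be chosen uniformly elliptic, and as close to simple random walk as we wish.*
3. *$\Gamma$ is amenable.*

**Corollary 2.4.** *For every $1\le p<\infty$, the walk is almost surely transient in every environment satisfying LOG($p$) if and only if $\Gamma$ satisfies FK($p$).*

For $p=1$ the criterion is an exponential Følner function. For $p=2$ it is the bound $p_{2n}\le C\exp(-an^{1/3})$.

A finitely generated group which is solvable, linear or elementary amenable either has exponential growth or is virtually nilpotent [20, 27, 24, 6]. For these groups, therefore, all stationary uniformly elliptic environments are transient if and only if the group is not virtually nilpotent. The conjecture that Følner functions are either polynomial or at least exponential (see [12]) would extend this dichotomy to all groups. We do not use it.

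**Running example.** The lamplighter group is amenable. By Theorem 2.3(3), LOG(1) cannot be replaced in Corollary 2.2 by stationarity and ellipticity alone.

## 3. The auxiliary network

### 3.1. Construction of the network

A *network* is a function $c$ from the edges to $(0,\infty)$. Its walk jumps from $x$ to $y\sim x$ with probability $c(xy)/c(x)$, where $c(x)=\sum_{y\sim x}c(xy)$. Put
$$\mathcal E(h)=\sum_ec(e)|\nabla h(e)|^2 .$$
The network is recurrent if and only if $\inf\mathcal E(h)=0$, where the infimum is over finitely supported $h$ with $h(o)=1$ [26, Section 2].

We call a random network *projectively stationary* if its law, modulo multiplication by positive constants, is invariant under left translations. We will also require
$$\mathbb E\left|\log\frac{c(os)}{c(os')}\right|^p<\infty\qquad(s,s'\in S).\tag{3.1}$$

**Lemma 3.1.** *Assume LOG($p$), and suppose that the walk is recurrent with positive probability. Then there is a projectively stationary network which satisfies (3.1) and is almost surely recurrent.*

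*Proof.* By irreducibility, recurrence is a translation invariant event. Conditioning on it preserves LOG($p$), so we may assume that it holds almost surely.

The walk then has an invariant measure $\pi>0$, unique up to a constant factor. For $x\sim y$, set
$$c(xy)=\pi(x)\omega(x,y)+\pi(y)\omega(y,x).$$
By uniqueness of $\pi$, this network is projectively stationary. Invariance gives $\pi(y)\omega(y,x)\le\pi(x)$. Hence $\omega(x,y)\le c(xy)/\pi(x)\le2$, which implies (3.1).

Let $h(x)$ be the probability that the walk in $\omega$ from $x$ hits $o$ before leaving $B_r$. Since $\pi$ is invariant and $h$ is finitely supported,
$$\mathcal E(h)\le\sum_{x,y}\pi(x)\omega(x,y)(h(x)-h(y))^2=2\sum_x\pi(x)h(x)\,(h-\omega h)(x).$$
The right-hand side is $2\pi(o)$ times the probability that the walk from $o$ leaves $B_r$ before returning to $o$. It tends to $0$ as $r\to\infty$. ∎

From now on, until the end of Section 4.1, $c$ is a projectively stationary network satisfying (3.1). We attach to the vertices independent labels $\ell_z$, uniform on $(0,1)$, and independent standard exponential variables $\zeta_z$. Both families are independent of each other and of $c$.

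Suppose that $T(x,y)\ge0$ is a translation equivariant function of $(c,\ell,\zeta)$ which is unchanged when $c$ is multiplied by a constant. Then $\mathbb ET(o,x)=\mathbb ET(x^{-1},o)$. Summing over $x$ gives the mass transport principle (see [19, Chapter 8]):
$$\mathbb E\sum_xT(o,x)=\mathbb E\sum_xT(x,o).\tag{3.2}$$

### 3.2. Decomposition of the Green function

For $K\subset\Gamma$, let $g_K(x,y)$ be the expected number of visits to $y$ by the network walk from $x$ before it hits $K$, divided by $c(y)$. This kernel is symmetric. It is finite if $K\ne\emptyset$, and the network is transient if and only if $g_\emptyset(o,o)<\infty$.

Let $K_z=\{y:\ell_y<\ell_z\}$. Almost surely all these sets are nonempty. Define
$$f_z(x)=\frac{g_{K_z}(x,z)}{\sqrt{g_{K_z}(z,z)}} .$$
Let $a_z(x)$ be the probability that the network walk from $x$ hits $z$ before $K_z$. Let $b_z(x)$ be the probability that the network walk from $z$ hits $x$ strictly before $K_z$. The strong Markov property and symmetry give
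$$f_z(x)^2=a_z(x)^2\,g_{K_z}(z,z)=a_z(x)\,b_z(x)\,g_{K_z}(x,x).\tag{3.3}$$

**Lemma 3.2.** *Almost surely, $\mathcal E(f_z)\le1$ for all $z$. Moreover, for all $x\in\Gamma$ and $t\in[0,1)$,*
$$g_{\{\ell\le t\}}(x,x)=\sum_{z:\ \ell_z>t}f_z(x)^2 .\tag{3.4}$$

*Proof.* First kill the walk outside $B_r$ as well. Summation by parts then gives $\mathcal E(g_K(\cdot,z))=g_K(z,z)$. For $z\in B_r\setminus K$, the strong Markov property at $z$ gives
$$g_K(x,x)=g_{K\cup\{z\}}(x,x)+\frac{g_K(x,z)^2}{g_K(z,z)} .$$
Start with every vertex in the killing set, and remove the vertices of $B_r$ in decreasing order of their labels. This proves (3.4) in finite volume.

Now let $r\to\infty$. The energy bound follows from Fatou's lemma. In the middle expression of (3.3), both factors increase with $r$, so (3.4) follows by monotone convergence. ∎

### 3.3. Grouping by scales

For $k\ge0$, put
$$v_k=e^{2^k-1},\qquad Z_k=\{z:\ 1/v_{k+1}<\ell_z\le1/v_k\},\qquad F_k(x)=(f_z(x))_{z\in Z_k}.$$
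Thus $v_0=1$ and $v_{k+1}=ev_k^2$. With $\|\cdot\|$ denoting the $\ell^2$ norm, (3.4) reads
$$g_{\{\ell\le1/v_{k+1}\}}(x,x)=\sum_{j\le k}\|F_j(x)\|^2,\qquad g_\emptyset(x,x)=\sum_{k\ge0}\|F_k(x)\|^2 .\tag{3.5}$$
In particular each $\|F_k(x)\|$ is finite. For an edge $e=xy$ and a vertex $z$, define
$$\eta_k(e)=v_k^{1/4}\,c(e)^{1/2}\,\|F_k(x)-F_k(y)\|,\qquad r_z=\sum_xb_z(x).$$

**Lemma 3.3.** *For every $k\ge0$ and every edge $e$,*
$$\mathbb E\,\eta_k(e)\le\sqrt2\,v_k^{-1/4},\qquad \mathbb E\sum_{z\in Z_k}a_z(o)\le2^k,\qquad \mathbb E[r_o^2\,;\,o\in Z_k]\le Cv_k^4 .$$

*Proof.* Let each $z\in Z_k$ send to $x$ the mass $\sum_{y\sim x}c(xy)(f_z(x)-f_z(y))^2$. This mass is unchanged when $c$ is multiplied by a constant. By Lemma 3.2, $z$ sends at most $2$ in total. Hence (3.2) gives
$$\mathbb E\sum_{s\in S}c(os)\|F_k(o)-F_k(s)\|^2\le2\,\mathbb P(o\in Z_k)\le2/v_k .$$
The first bound follows by the Cauchy–Schwarz inequality and stationarity.

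For the other two bounds, run the network walk from $o$, and let $y_1,y_2,\dots$ be its distinct vertices in order of first visit. The walk is independent of the labels, so $\ell_{y_1},\ell_{y_2},\dots$ are i.i.d. uniform variables.

The quantity $\mathbb E\sum_{z\in Z_k}a_z(o)$ is the expected number of record minima of this sequence that lie in $(1/v_{k+1},1/v_k]$. It is at most
$$\sum_{i\ge1}\int_{1/v_{k+1}}^{1/v_k}(1-t)^{i-1}\,dt=\log\frac{v_{k+1}}{v_k}=2^k .$$

Finally, let $I$ be the first index with $\ell_{y_I}\le1/v_{k+1}$. It is geometric with parameter $1/v_{k+1}$. On the event $\{o\in Z_k\}$ we have $r_o\le\mathbb E[I\mid c,\ell]$. Jensen's inequality bounds the third quantity by $\mathbb EI^2\le2v_{k+1}^2$. ∎

## 4. Proofs

### 4.1. Proof of Theorem 2.1

By Lemma 3.1, it is enough to prove that under FK($p$) the network $c$ is almost surely transient. By (3.5), this amounts to $\sum_k\|F_k(o)\|^2<\infty$.

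Define recursively
$$N_{-1}(x)=\max_{y\sim x}c(xy)^{-1/2},\qquad N_k(x)=\max\big(N_{k-1}(x),\ v_k^{1/4}\|F_k(x)\|\big),$$
and set
$$U_k(x)=\log\frac{N_k(x)}{N_{k-1}(x)}\ge0,\qquad D_k=\{x:U_k(x)>0\}.$$
The field $U_k$ is unchanged when $c$ is multiplied by a constant, so it is stationary. It measures the depth of the traps that are new at scale $k$. We will show that $U_k(o)=o(2^k)$.

The first lemma expresses that the scales share the gradient of the log-conductances.

**Lemma 4.1.** *For every edge $e$, we have $\sum_{k\ge0}\mathbb E|\nabla U_k(e)|^p<\infty$.*

*Proof.* Write $e=xy$, $L_k=\log N_k$ and $\beta=\log(v_k^{1/4}\|F_k(x)\|)\in[-\infty,\infty)$. Then $L_k(x)=L_{k-1}(x)\vee\beta$.

At the other endpoint, $N_{k-1}(y)\ge c(e)^{-1/2}$ and $\big|\|F_k(x)\|-\|F_k(y)\|\big|\le\|F_k(x)-F_k(y)\|$. Therefore
$$\big|L_k(y)-L_{k-1}(y)\vee\beta\big|\le\log(1+\eta_k(e)).\tag{4.1}$$

The map $t\mapsto t\vee\beta$ is nondecreasing, the map $t\mapsto t\vee\beta-t$ is nonincreasing, and their difference is the identity. So the absolute values of their increments between $L_{k-1}(x)$ and $L_{k-1}(y)$ add up to $|\nabla L_{k-1}(e)|$. With (4.1), this gives
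$$|\nabla L_k(e)|+|\nabla U_k(e)|\le|\nabla L_{k-1}(e)|+2\log(1+\eta_k(e)).$$
Summing over $k$, we obtain
$$\sum_{k\ge0}|\nabla U_k(e)|\le|\nabla L_{-1}(e)|+2\sum_{k\ge0}\log(1+\eta_k(e)).\tag{4.2}$$

The first term on the right is in $L^p$ by (3.1), since both $L_{-1}(x)$ and $L_{-1}(y)$ differ from $-\frac12\log c(e)$ by a variable in $L^p$. For the second term we use $\log^p(1+t)\le Ct$ and Lemma 3.3. They show that the $k$-th summand has $L^p$ norm at most $Cv_k^{-1/(4p)}$, which is summable.

Thus the left-hand side of (4.2) is in $L^p$. We conclude with the inequality $\sum_kt_k^p\le(\sum_kt_k)^p$ for nonnegative $t_k$. ∎

The second lemma cuts almost all of $D_k$ into cells of controlled size.

**Lemma 4.2.** *For each $k$ there are a set $D_k'\subset D_k$ and a partition of $D_k'$ into cells of size at most $v_k^6$ with the following properties. They are translation equivariant functions of $(c,\ell,\zeta)$, unchanged when $c$ is multiplied by a constant. For every $s\in S$,*
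$$\mathbb P(o\in D_k\setminus D_k')\le C2^kv_k^{-1/4},\qquad \mathbb P\big(o\in D_k',\ s\in D_k,\ s\notin\operatorname{cell}(o)\big)\le C2^kv_k^{-1/4}.$$

*Proof.* Write $v=v_k$. For $x\in D_k$ we have $N_k(x)=v^{1/4}\|F_k(x)\|>0$. We may thus define a probability measure on $Z_k$ by
$$\nu_x(z)=\frac{f_z(x)^2}{\|F_k(x)\|^2}.$$

*Step 1: localisation of $\nu_x$.* Let $z\in Z_k$ and $x\in D_k$. Since $K_z\supset\{\ell\le1/v_{k+1}\}$, (3.5) gives
$$g_{K_z}(x,x)\le\sum_{j\le k}\|F_j(x)\|^2\le N_k(x)^2\sum_{j\le k}v_j^{-1/2}\le Cv^{1/2}\|F_k(x)\|^2 .$$
By (3.3), it follows that
$$\nu_x(z)\le Cv^{1/2}\,a_z(x)\,b_z(x).\tag{4.3}$$

*Step 2: correlated sampling.* We sample from all the measures $\nu_x$ at once, by a standard coupling of the type used in [16]. For $x\in D_k$, let $z(x)$ be the point of $Z_k$ which minimises $\zeta_z/\nu_x(z)$. Given $(c,\ell)$, it is almost surely well defined and has law $\nu_x$.

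For $x,y\in D_k$, put $\underline\nu=\nu_x\wedge\nu_y$ and $\overline\nu=\nu_x\vee\nu_y$. We have $z(x)=z(y)=z$ whenever $\zeta_z/\underline\nu(z)<\zeta_{z'}/\overline\nu(z')$ for all $z'\ne z$. This event has conditional probability at least $\underline\nu(z)/\sum\overline\nu$. Summing over $z$,
$$\mathbb P(z(x)\ne z(y)\mid c,\ell)\le1-\frac{\sum\underline\nu}{\sum\overline\nu}\le\|\nu_x-\nu_y\|_1 .$$

Suppose now that $x\sim y$. By the Cauchy–Schwarz inequality,
$$\|\nu_x-\nu_y\|_1\le2\left\|\frac{F_k(x)}{\|F_k(x)\|}-\frac{F_k(y)}{\|F_k(y)\|}\right\|\le4\,\frac{\|F_k(x)-F_k(y)\|}{\|F_k(x)\|}\le4\eta_k(xy).$$
The last inequality uses $v^{1/4}\|F_k(x)\|=N_k(x)\ge c(xy)^{-1/2}$. Lemma 3.3 then yields
$$\mathbb P\big(o,s\in D_k,\ z(o)\ne z(s)\big)\le Cv^{-1/4}.\tag{4.4}$$

*Step 3: the cells.* Let
$$D_k'=\{x\in D_k:\ b_{z(x)}(x)\ge1/v,\ \ r_{z(x)}\le v^5\}.$$
The cells are the level sets of $x\mapsto z(x)$ on $D_k'$. Since $r_z=\sum_xb_z(x)$, each cell has at most $v^6$ points.

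By (4.3) and Lemma 3.3,
$$\mathbb P\big(o\in D_k,\ b_{z(o)}(o)<1/v\big)\le Cv^{-1/2}\,\mathbb E\sum_{z\in Z_k}a_z(o)\le C2^kv^{-1/2}.$$
By (4.3), the bound $a_z\le1$, the mass transport principle and Lemma 3.3,
$$\begin{aligned}
\mathbb P\big(o\in D_k,\ r_{z(o)}>v^5\big)&\le Cv^{1/2}\,\mathbb E\sum_{z\in Z_k}b_z(o)\mathbf 1_{\{r_z>v^5\}}\\
&=Cv^{1/2}\,\mathbb E[r_o\,;\ r_o>v^5,\ o\in Z_k]\ \le\ Cv^{-1/2}.
\end{aligned}$$
These two estimates prove the first bound of the lemma.

On the event in the second bound, either $s\in D_k\setminus D_k'$ or $z(o)\ne z(s)$. So that bound follows from the first one, stationarity and (4.4). ∎

*Proof of Theorem 2.1.* Fix $k$ and put $\phi=U_k\wedge2^k$. For $x\in D_k'$, let
$$J(x)=\sum_{y\sim x}\big|\phi(x)-\phi(y)\mathbf 1_{\{y\in\operatorname{cell}(x)\}}\big|^p .$$
Apply FK($p$) to $\phi\mathbf 1_A$, where $A$ is a cell. Since $\log(1+v_k^6)\le C2^k$, we get
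$$\sum_{x\in A}\phi(x)^p\le C2^{kp}\sum_{x\in A}J(x).$$
By (3.2), the expectation of a stationary nonnegative field at $o$, on the event $\{o\in D_k'\}$, equals that of its average over $\operatorname{cell}(o)$. Hence
$$\mathbb E[\phi(o)^p;\,o\in D_k']\le C2^{kp}\,\mathbb E[J(o);\,o\in D_k'].\tag{4.5}$$

Consider the term of $J(o)$ indexed by $s\in S$. If $s\in\operatorname{cell}(o)$, or if $s\notin D_k$ so that $\phi(s)=0$, this term is at most $|\nabla U_k(os)|^p$. In the remaining case it is at most $2^{kp}$.

Also, $\phi$ vanishes outside $D_k$ and is at most $2^k$ on $D_k\setminus D_k'$. Thus (4.5) and Lemma 4.2 give
$$\mathbb E\left[\Big(\frac{U_k(o)}{2^k}\wedge1\Big)^p\right]\le C\sum_{s\in S}\mathbb E|\nabla U_k(os)|^p+C2^{k(p+1)}v_k^{-1/4}.$$
By Lemma 4.1, the right-hand side is summable in $k$. Therefore $U_k(o)/2^k\to0$ almost surely.

It follows that
$$\log N_k(o)=\log N_{-1}(o)+\sum_{j\le k}U_j(o)=o(2^k),$$
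and so
$$\|F_k(o)\|^2\le v_k^{-1/2}N_k(o)^2=v_k^{-1/2+o(1)}.$$
By (3.5), $g_\emptyset(o,o)<\infty$ almost surely. The network is transient, which completes the proof. ∎

### 4.2. Proof of Theorem 2.3

We first build barriers at one scale, and then superpose infinitely many scales. Call $\varphi:\Gamma\to[0,1]$ a *$K$-plateau* if its support $A'$ is finite and nonempty, and $A=\{\varphi=1\}$ satisfies $|A'|\le K|A|$.

**Lemma 4.3.** *Let $\varphi$ be a $K$-plateau. There is a random function $m$, defined on vertices and edges and with values in $[0,1]$, which is an equivariant function of i.i.d. variables and has the following properties.*

1. *For $x\sim y$, almost surely $|m(xy)-m(x)|\le2\max_e|\nabla\varphi(e)|$. Moreover,*
$$\mathbb E|m(xy)-m(x)|^p\le\frac{2^p}{|A'|}\sum_e|\nabla\varphi(e)|^p .$$
2. *With probability at least $1/(4K)$, we have $m(o)=1$, and $o$ belongs to a set $W\subset(A')^{-1}A'$ such that $|W|\le|A'|$ and $m=0$ on $\partial W$.*

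*Proof.* Let $\mathcal X\subset\Gamma$ contain each vertex independently with probability $q=1/(2|A'|)$. Put $\varphi_z(x)=\varphi(z^{-1}x)$, and let $I_z(xy)$ be the closed interval with endpoints $\varphi_z(x)$ and $\varphi_z(y)$. Define
$$m(x)=\min_{z\in\mathcal X}|2\varphi_z(x)-1|,\qquad m(xy)=\min_{z\in\mathcal X}\,2\operatorname{dist}\big(\tfrac12,I_z(xy)\big).$$
Then
$$|m(xy)-m(x)|\le2\max_{z\in\mathcal X}|\varphi_z(x)-\varphi_z(y)| .$$
Since $\sum_{z\in\Gamma}|\varphi_z(x)-\varphi_z(y)|^p\le2\sum_e|\nabla\varphi(e)|^p$, the first property follows.

Consider the event that exactly one $z\in\mathcal X$ has $\varphi_z(o)>0$, and that $\varphi_z(o)=1$ for this $z$. Its probability is $|A|\,q(1-q)^{|A'|-1}\ge1/(4K)$. On this event $m(o)=1$, and we may take $W=\{\varphi_z>1/2\}$. ∎

*Proof of Theorem 2.3.* We choose $K$-plateaus $\varphi_1,\varphi_2,\dots$ inductively, with $K$ independent of the index. Let $A_k'$ be their supports, and let $m_k$ be independent fields given by Lemma 4.3. Set
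$$M_k=\log(|S|\,|A_k'|)+k+\sum_{j<k}M_j,\qquad \xi_k(x,y)=M_k\big(m_k(xy)-m_k(x)\big).$$
Put $R_0=1$, and choose integers $R_k>R_{k-1}$ with $(A_k')^{-1}A_k'\subset B_{R_k-1}$. We require that
$$\mathbb P\left(|\xi_k(x,y)|>\frac{2^{-k}}{3R_{k-1}}\ \text{ for some }x\sim y\text{ in }B_{R_{k-1}}\right)\le2^{-k}.\tag{4.6}$$

Note that $M_k\le\Lambda_k\log(1+|A_k'|)$, where $\Lambda_k$ depends only on the choices made before step $k$. In each of the three cases, (4.6) can be arranged as follows.

*Case 1.* By Lemma B.1, with $K=2^{p+1}$, the quantity $\log^p(1+|A'|)\,|A'|^{-1}\sum_e|\nabla\varphi(e)|^p$ can be made arbitrarily small. By Lemma 4.3, we can therefore make $\|\xi_k(x,y)\|_p$ as small as we wish. We take it at most $2^{-k}$, and small enough for (4.6).

*Case 2.* Virtually nilpotent groups satisfy $|B_r|\asymp r^d$ for some $d$ (see [26, Section 3]). Hence $\varphi(x)=1\wedge(2-|x|/r)_+$ is a $K$-plateau with $K$ independent of $r$. For this choice, $|\xi_k|\le2M_k/r$, which tends to $0$ as $r\to\infty$. Given $\delta>0$, we take $r$ so large that (4.6) holds and $|\xi_k|\le\delta2^{-k}$.

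*Case 3.* Take $\varphi=\mathbf 1_A$. Then $m$ takes only the values $0$ and $1$, so Lemma 4.3 gives $\mathbb P(\xi_k(x,y)\ne0)\le C|\partial A|/|A|$. A suitable Følner set gives (4.6).

By (4.6) and the Borel–Cantelli lemma, almost surely, for all large $k$,
$$M_k|m_k(e)-m_k(o)|\le2^{-k}\qquad\text{for every edge }e\text{ in }B_{R_{k-1}}.\tag{4.7}$$
Indeed, along a geodesic from $o$ to $e$, the left-hand side is bounded by a sum of at most $3R_{k-1}$ terms $|\xi_k(x,y)|$. The series
$$\xi(x,y)=\sum_k\xi_k(x,y),\qquad V(e)=\sum_kM_k\big(m_k(e)-m_k(o)\big)$$
therefore converge almost surely. For $x\sim y$, define
$$\omega(x,y)=\frac{e^{\xi(x,y)}}{\sum_{y'\sim x}e^{\xi(x,y')}} .$$

This environment is elliptic. It is an equivariant function of i.i.d. variables on an infinite group, so it is stationary and ergodic. In Case 1 we have $\xi(o,s)\in L^p$, so LOG($p$) holds. In Case 2 we have $|\xi|\le\delta$, so $e^{-2\delta}\le|S|\,\omega(x,y)\le e^{2\delta}$.

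The walk in $\omega$ is the walk of the network $c=e^V$. The events of Lemma 4.3(2) are independent and have probability at least $1/(4K)$, so infinitely many of them occur. Let $k$ be a large index for which the event occurs, and let $W_k$ be the corresponding set. Every $e\in\partial W_k$ lies in $B_{R_k}$. By (4.7),
$$V(e)\le\sum_{j<k}M_j-M_k+1=1-k-\log(|S|\,|A_k'|).$$
Since $|\partial W_k|\le|S|\,|A_k'|$, we obtain $\mathcal E(\mathbf 1_{W_k})\le e^{1-k}$. Thus the network is almost surely recurrent. ∎

Corollary 2.2 follows from Theorem 2.1 and Proposition 1.1. Corollary 2.4 follows from Theorem 2.1 and Theorem 2.3(1).

## Appendix A. Proof of Proposition 1.1

Assumption FK(1) is equivalent to
$$|A|\le C\log(1+|A|)\,|\partial A|\qquad\text{for all finite }A.\tag{A.1}$$
One implication follows by taking $f=\mathbf 1_A$. The other follows by integrating (A.1) over the level sets of $|f|$. Inequality (A.1) is a restatement of the exponential lower bound on the Følner function, which proves the first point.

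The inequality of Coulhon and Saloff-Coste [7] states that $|\partial A|\ge|A|/(2\rho)$, where $\rho$ is the least radius with $|B_\rho|\ge2|A|$. Under exponential growth, $\rho\le C\log(1+|A|)$. This proves the second point.

For the third point, let $P$ be the transition matrix of simple random walk. Assume first the bound on $p_{2n}$. The largest eigenvalue $\lambda$ of the restriction of $P$ to a finite set $A$ satisfies $\lambda^{2n}\le|A|\,p_{2n}$, as one sees by taking the trace. Choosing for $n$ a large multiple of $\log^3(1+|A|)$ gives $1-\lambda\ge C^{-1}\log^{-2}(1+|A|)$. This is FK(2).

Conversely, assume FK(2). Let $u_n$ be the law after $n$ steps of the lazy walk $(I+P)/2$, and put $t_n=\|u_n\|_2^2$. The function $(u_n-t_n/4)_+$ has at most $4/t_n$ points in its support, and its squared $\ell^2$ norm is at least $t_n/2$. Hence
$$t_n-t_{n+1}\ge C^{-1}\sum_e|\nabla u_n(e)|^2\ge\frac{t_n}{C\log^2(1+4/t_n)} .$$
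This implies $t_n\le C\exp(-an^{1/3})$. Since $p_{2j}$ is nonincreasing in $j$, the binomial expansion of the lazy walk gives $p_{2n}\le2t_n$. ∎

## Appendix B. Existence of plateaus

The following lemma uses the classical method of dyadic truncation (see [2]; for the link between growth and return probabilities, see also [25]).

**Lemma B.1.** *If FK($p$) fails, then for every $\varepsilon>0$ there is a $2^{p+1}$-plateau $\varphi$, with support $A'$, such that*
$$\log^p(1+|A'|)\sum_e|\nabla\varphi(e)|^p\le\varepsilon|A'| .$$

*Proof.* Let $\varepsilon'>0$. Since FK($p$) fails, there is a nonzero finitely supported $f\ge0$ with
$$\log^p(1+|\operatorname{supp}f|)\sum_e|\nabla f(e)|^p\le\varepsilon'\sum_xf(x)^p .$$
For $j\in\mathbb Z$, put $f_j=(f-2^j)_+\wedge2^j$ and $n_j=|\{f>2^j\}|$. Let $T=\sum_j2^{jp}n_{j+1}$. Then
$$\sum_j2^{jp}n_j=2^pT,\qquad\sum_xf(x)^p\le4^pT,\qquad\sum_j\sum_e|\nabla f_j(e)|^p\le\sum_e|\nabla f(e)|^p .$$

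By the first identity, the indices with $n_j>2^{p+1}n_{j+1}$ contribute at most $T/2$ to $T$. Hence there is an index $j$ with $0<n_j\le2^{p+1}n_{j+1}$ and
$$\sum_e|\nabla f_j(e)|^p\le2^{jp}n_{j+1}\,\frac2T\sum_e|\nabla f(e)|^p .$$
The function $\varphi=2^{-j}f_j$ has $n_j$ points in its support and equals $1$ on at least $n_{j+1}$ of them. It is therefore a $2^{p+1}$-plateau, and it satisfies the required bound with $\varepsilon=2\cdot4^p\varepsilon'$. ∎
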